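# PHASE COEXISTENCE AND (NON-) GIBBSIANNESS BEYOND THE RANDOM FIELD ISING MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the joint distribution of spins and quenched disorder in finite range lattice models. For the random field Ising model, Külske characterized the configurations that are bad for every joint measure, and deduced that ferromagnetic order makes these measures almost surely non-Gibbsian. We extend both results to every translation invariant model that has a unique Gibbs measure for at least one disorder configuration. No monotonicity is needed.

We then prove his two predictions for random ferromagnets, at every temperature. The plus state gives an almost Gibbsian measure. If the weakest coupling is at most critical, every interface state gives an almost surely non-Gibbsian one. Apart from one borderline case in $d\ge3$, we also determine exactly when the plus state gives a Gibbs measure.

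## I. Introduction

The joint law of spins and disorder in a quenched system need not be a Gibbs measure. This was discovered in [EMSS] for the site-diluted ferromagnet, which is still almost Gibbsian below the percolation threshold. The general question was taken up by Külske [K1]. His main theorem concerns the random field Ising model: a configuration is bad exactly when the plus and minus states of its random field differ. The proof rests on monotonicity in the fields.

For other models, [K1] gives separate sufficient conditions for goodness and for badness. It also makes two predictions for the random bond ferromagnet, on heuristic grounds. Plus boundary conditions should lead to almost sure Gibbsianness, and interface states to almost sure non-Gibbsianness.

Later work showed that joint measures are always weakly Gibbsian [K2] and examined their variational principle [KLR]; see the survey [EK]. We know of no earlier extension of the random field theorem to general interactions, and of no proof of either prediction. This paper supplies both.

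### Basic definitions

Spins $\sigma_x$ and disorder variables $\eta_x$, $x\in\mathbb Z^d$, take values in finite sets $\Omega_0$ and $\mathcal H_0$. We write $\xi=(\sigma,\eta)$. The disorder has law $\mathbb P=\nu^{\otimes\mathbb Z^d}$, with $\nu(a)>0$ for all $a\in\mathcal H_0$.

The Hamiltonian, which includes the inverse temperature, is $\sum_A\Phi_A(\sigma,\eta)$. The potential is real valued and translation invariant. The term $\Phi_A$ depends only on $\xi_A$ and vanishes if $\operatorname{diam}A>r$. We write $\mathcal G(\eta)$ for the set of infinite volume Gibbs measures at disorder $\eta$, and $B_n=[-n,n]^d\cap\mathbb Z^d$.

Let $\eta^{x,a}$ be $\eta$ with $\eta_x$ replaced by $a$. The **conjugate observables** are
$$
f_{x,a}(\sigma,\eta)=\exp\Bigl(-\sum_{A\ni x}\bigl[\Phi_A(\sigma,\eta^{x,a})-\Phi_A(\sigma,\eta)\bigr]\Bigr).\tag{1.1}
$$
In an expectation $\mu(f_{x,a})$, the disorder is the one to which $\mu$ belongs. The **tilt** $\mu\mapsto f_{x,a}\,\mu/\mu(f_{x,a})$ is a bijection from $\mathcal G(\eta)$ to $\mathcal G(\eta^{x,a})$.

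A **joint measure** $K$ is a weak limit of measures $K_N=\mathbb P(d\eta)\mu_N[\eta](d\sigma)$ whose kernels have two properties, for each finite $V$ and all large $N$:

- $\mu_N[\eta]$ satisfies the DLR equations of $\eta$ in $V$;
- $\mu_N[\eta^{x,a}]$ is the tilt of $\mu_N[\eta]$ whenever $x\in V$.

This covers the fixed boundary conditions of [K1], and also free and periodic ones. We put $m[\eta]=K(\,\cdot\mid\eta)$, which lies in $\mathcal G(\eta)$ almost surely.

**Definition** ([MRM], [K1]): *A configuration $\xi$ is **good** for $K$ if, for every $x$ and $\tilde\xi_x$,*
$$
\lim_{V\uparrow\mathbb Z^d}\ \sup_{\Lambda\supset V}\ \sup_{\xi'_V=\xi''_V=\xi_V}\bigl|K(\tilde\xi_x\mid\xi'_{\Lambda\setminus x})-K(\tilde\xi_x\mid\xi''_{\Lambda\setminus x})\bigr|=0,\tag{1.2}
$$
*where $\Lambda$ is finite. Otherwise it is **bad**.*

If all configurations are good, $K$ is **Gibbs**. It is **almost Gibbs** if the good configurations have $K$-measure one, and **a.s. non-Gibbs** if they have measure zero. Goodness depends on $\eta$ only (Lemma 1), and we write $G(K)$ for the set of good $\eta$.

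Let $U$ be the set of disorder configurations $\zeta$ with a unique Gibbs measure $\mu[\zeta]$. It is stable under finite modifications, so it is dense as soon as it is non-empty. In that case, let $R$ be the set of $\eta$ at which all the limits
$$
Q_{x,a}(\eta)=\lim_{U\ni\zeta\to\eta}\mu[\zeta](f_{x,a})\tag{1.3}
$$
exist. The model has **no visible coexistence** if, for $\mathbb P$-a.e. $\eta$,
$$
\lim_{n\to\infty}\frac1{|B_n|}\sum_{x\in B_n}\bigl|\mu(f_{x,a})-\mu'(f_{x,a})\bigr|=0\qquad\text{for all }\mu,\mu'\in\mathcal G(\eta),\ a\in\mathcal H_0.\tag{1.4}
$$
Otherwise it has **visible coexistence**.

**Theorem 1:** *Consider any model as above, in any dimension.*

*(i) Suppose $U\neq\emptyset$. Then $(\sigma,\eta)$ is bad for every joint measure if and only if $\eta\notin R$. More precisely, $U\subset G(K)\subset R$ for every $K$, and $G(K^*)=R$ for some joint measure $K^*$.*

*(ii) Suppose there is visible coexistence. Then every translation invariant joint measure is a.s. non-Gibbs. If $U\ne\emptyset$, every joint measure is a.s. non-Gibbs.*

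For the random field Ising model one finds $R=U$, and part (i) becomes Theorem 1 of [K1] (Section III.1).

By a **random ferromagnet** we mean the nearest neighbor Ising model in $d\ge2$ with Hamiltonian $-\sum_eJ_e\sigma_e$, where $\sigma_e=\sigma_u\sigma_v$ for $e=\{u,v\}$, and with one of two kinds of disorder.

**(a) Random bonds.** The $J_e\geq0$ are i.i.d. with finitely many values, the smallest being $J_-$ and the largest $J_+>J_-$. The variable $\eta_x$ lists the $d$ couplings from $x$ in the positive directions.

**(b) Site dilution.** Here $J_{\{u,v\}}=J_+\eta_u\eta_v$ with $\eta_x\in\{0,1\}$ and $J_+>0$. We put $J_-=0$.

Let $\mu^+[\eta]$, $\mu^-[\eta]$, $\mu^0[\eta]$ be the plus, minus and free states, and let $J_c$ be the critical coupling of the homogeneous model. A **mixture** is a convex combination of $\mu^+[\eta]$ and $\mu^-[\eta]$. We call $K$ **interface-free** if $m[\eta]$ is almost surely a mixture.

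**Theorem 2:** *Consider any random ferromagnet.*

*(i) Every interface-free joint measure is almost Gibbs. Every translation invariant joint measure is interface-free. This includes plus, minus, free and periodic boundary conditions.*

*(ii) Let $J_-\le J_c$. Then every joint measure that is not interface-free is a.s. non-Gibbs. A configuration $(\sigma,\eta)$ is bad for every joint measure if and only if*
$$
\mu^+[\eta](f_{x,a})\neq\mu^0[\eta](f_{x,a})\quad\text{for some }x,a.\tag{1.5}
$$
*An interface-free joint measure has no other bad configurations.*

A state whose magnetization takes both signs is not a mixture. So Theorem 2 proves both predictions of [K1], without the low temperature and weak disorder assumptions made there. It also extends the almost Gibbsianness of [EMSS] to all densities.

**Theorem 3:** *If $J_-<J_c<J_+$, no joint measure of the random ferromagnet is Gibbs. If $J_+\le J_c$ or $J_->J_c$, every interface-free joint measure is Gibbs. In $d=2$ this also holds for $J_-=J_c$.*

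The case $J_-=J_c$, $d\ge3$, of Theorem 3 remains open. We do not construct interface states; their existence is a hypothesis in [K1] as well.

The closest precedent for Theorem 1(ii) is the variational principle of [KLR]. It compares two translation invariant joint measures through their relative entropy density, and it suggests our strategy. Here the coexisting states need not be translation covariant, or even measurable in $\eta$. When $U\ne\emptyset$, the joint measure is arbitrary too.

The main input for Theorem 2 is that $\mu^0=\frac12(\mu^++\mu^-)$ almost surely, at every temperature (Proposition 3). For homogeneous couplings this is due to Bodineau [B2], Aizenman, Duminil-Copin and Sidoravicius [ADS], and Raoufi [R]. For random couplings, the corresponding uniqueness of the random cluster measure was known outside a countable set of temperatures [W], by the convexity method of Lebowitz [L]. We follow Raoufi's idea of studying bridges in a double current, and close the argument with a variance estimate. Theorem 3 adapts the mechanism of [EMSS] and the method of [B2].

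Chapter II proves Theorem 1. Chapter III applies it and proves Theorems 2 and 3.

## II. Criteria for general models

We first express goodness through a single family of functions. We then identify these functions on $U$, and finally show that their almost sure continuity excludes visible coexistence.

Fix a joint measure $K$. By the DLR equations all cylinders have positive probability. For finite $\Lambda\supset x+B_r$, define $q^{x,a}_\Lambda$ by
$$
\frac{K(\sigma_\Lambda,\eta^{x,a}_\Lambda)}{K(\sigma_\Lambda,\eta_\Lambda)}=\frac{\nu(a)}{\nu(\eta_x)}\,f_{x,a}(\xi)\,q_\Lambda^{x,a}(\xi).\tag{2.1}
$$
The tilting property of $\mu_N$ gives
$$
q_\Lambda^{x,a}(\xi)=\lim_{N\to\infty}K_N\Bigl(\frac1{\mu_N[\,\cdot\,](f_{x,a})}\Bigm|\xi_\Lambda\Bigr).\tag{2.2}
$$
This is Proposition 1 of [K1] in our notation. Let $I_V^{x,a}(\eta)$ be the smallest closed interval containing all values $q^{x,a}_\Lambda(\sigma',\eta')$ with $\Lambda\supset V$, $\eta'_V=\eta_V$ and $\sigma'$ arbitrary. The next lemma is essentially contained in [K1] and [K2].

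**Lemma 1:** *(i) The configuration $(\sigma,\eta)$ is good if and only if, for all $x,a$, the intervals $I^{x,a}_V(\eta)$ shrink to a point $q^{x,a}(\eta)$ as $V\uparrow\mathbb Z^d$. The functions $q^{x,a}$ are continuous on $G(K)$.*

*(ii) Almost surely $m[\eta^{x,a}]\ll m[\eta]$. For a.e. $\eta\in G(K)$,*
$$
m[\eta^{x,a}]=q^{x,a}(\eta)\,f_{x,a}\,m[\eta],\qquad\text{and hence}\qquad m[\eta](f_{x,a})=1/q^{x,a}(\eta).\tag{2.3}
$$

**Proof:** By (2.2), $(q_\Lambda^{x,a})_\Lambda$ is a $K$-martingale, bounded away from zero and infinity. By the DLR equations, $q^{x,a}_\Lambda$ does not depend on $\sigma_V$ once $\Lambda\supset V+B_r$.

The ratio $K((s,a)\mid\xi_{\Lambda\setminus x})/K(\xi_x\mid\xi_{\Lambda\setminus x})$ equals $q_\Lambda^{x,a}(\xi)$ times a positive local function. So $\xi$ is good exactly when, for all $x,a$,
$$
\sup_{\Lambda\supset V}\ \sup_{\xi'_V=\xi''_V=\xi_V}|q^{x,a}_\Lambda(\xi')-q^{x,a}_\Lambda(\xi'')|\to0 .
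$$
This supremum is the length of $I_V^{x,a}(\eta)$. Indeed, values in two different volumes are averages of values in one much larger volume, where the constraint on $\sigma_V$ is irrelevant. Continuity holds because $I_V^{x,a}(\eta)$ depends only on $\eta_V$. This proves (i).

By (2.1), the measure $\mathbb P(d\eta)m[\eta^{x,a}](d\sigma)$ has density $f_{x,a}q_\Lambda^{x,a}$ with respect to $K$ on the events in $\Lambda$. By bounded martingale convergence, its density on the whole space is $f_{x,a}\lim_nq_{B_n}^{x,a}$. Conditioning on $\eta$ gives (ii). ♦

**Proposition 1:** *Let $U\ne\emptyset$. For every joint measure, $U\subset G(K)\subset R$, and $q^{x,a}=1/Q_{x,a}$ on $G(K)$. There is a joint measure $K^*$ with $G(K^*)=R$.*

**Proof:** Let $\zeta\in U$, $\zeta_j\to\zeta$ and $N_j\to\infty$. Every limit point of $\mu_{N_j}[\zeta_j]$ lies in $\mathcal G(\zeta)$, so it equals $\mu[\zeta]$. Hence $\mu_N[\zeta'](f_{x,a})$ is uniformly close to $\mu[\zeta](f_{x,a})$ when $N$ is large and $\zeta'$ is near $\zeta$. By (2.2), $\zeta\in G(K)$ and $q^{x,a}(\zeta)=1/\mu[\zeta](f_{x,a})$. Continuity of $q^{x,a}$ on $G(K)$ now gives the first assertion.

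Fix $\zeta\in U$ and put $\mu_N[\eta]=\mu[\eta_{B_N}\zeta_{B_N^c}]$. These kernels satisfy the required DLR equations, and by uniqueness they have the tilting property. Let $K^*$ be a limit point of the corresponding $K_N$. By (2.2), its interval $I^{x,a}_V(\eta)$ lies in the closed convex hull of
$$
\{1/\mu[\zeta'](f_{x,a}):\ \zeta'\in U,\ \zeta'_V=\eta_V\}.
$$
Therefore $R\subset G(K^*)$. ♦

The next proposition is the main step. Almost sure continuity yields concentration estimates of volume order. Passing to another Gibbs measure costs only a factor of surface order, so the estimates hold in all Gibbs measures at once. Let $\theta_x$ denote the shift by $x$.

**Proposition 2:** *Suppose $K$ is almost Gibbs and $q^{x,a}(\eta)=q^{0,a}(\theta_x\eta)$ almost surely, for all $x,a$. Then for a.e. $\eta$ and every $a$,*
$$
\lim_{n\to\infty}\ \sup_{\mu\in\mathcal G(\eta)}\ \frac1{|B_n|}\sum_{x\in B_n}\bigl(q^{x,a}(\eta)\,\mu(f_{x,a})-1\bigr)^2=0.\tag{2.4}
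$$
*In particular there is no visible coexistence.*

**Proof:** Choose a set $G'\subset G(K)$ of full measure, stable under shifts and finite modifications, on which $m[\eta]\in\mathcal G(\eta)$, (2.3) and the shift identity all hold. Constants $C$ depend on the model only.

Fix $a$ and $k\in\{1,2\}$. Consider $k$ replicas $\sigma^1,\dots,\sigma^k$ under $\hat K=\mathbb P(d\eta)\,m[\eta]^{\otimes k}$, and put
$$
Y_x=\prod_{i=1}^k\bigl(q^{x,a}(\eta)f_{x,a}(\sigma^i,\eta)\bigr)-\frac{1_{\eta_x=a}}{\nu(a)} .
$$
If $g$ is bounded and does not depend on $\eta_x$, then (2.3) gives
$$
\hat K(gY_x)=\int\mathbb P(d\eta)\,m[\eta^{x,a}]^{\otimes k}(g)-\frac{\hat K(g1_{\eta_x=a})}{\nu(a)}=0.\tag{2.5}
$$

Fix $\epsilon>0$ and $L>r$. Call $x$ *calm* if, for every $b\in\mathcal H_0$, the function $q^{x,a}$ oscillates by at most $\epsilon$ on
$$
\{\eta'\in G':\ \eta'=\eta^{x,b}\text{ on }x+B_{L-1}\}.
$$
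This event is shift covariant and depends only on the disorder in $(x+B_{L-1})\setminus x$. By Lemma 1(i), the probability $p_L$ that it fails tends to zero as $L\to\infty$.

Let $S=\{x_1,x_2,\dots\}$ be the intersection of $B_n$ with a coset of $L\mathbb Z^d$. Let $\mathcal F_j$ be generated by all spins, by $\eta_{S^c}$, and by $\eta_{x_1},\dots,\eta_{x_j}$. By (2.5), the variables $\Delta_j=\hat K(Y_{x_j}\mid\mathcal F_j)$ are bounded martingale differences. If $x_j$ is calm, then $|Y_{x_j}-\Delta_j|\le C\epsilon$, because no other site of $S$ lies in $x_j+B_{L-1}$.

Apply Azuma's inequality to $\sum_j\Delta_j$ in each of the $L^d$ cosets. It shows that the event
$$
F_n=\Bigl\{\Bigl|\sum_{x\in B_n}Y_x\Bigr|>C\epsilon|B_n|+C\,\#\{x\in B_n\text{ not calm}\}\Bigr\}
$$
satisfies $\hat K(F_n)\le e^{-cn^d}$ for large $n$, with $c=c(\epsilon,L)>0$.

For fixed $\eta$, the event $F_n$ involves only spins in $B_{n+r}$. By the DLR equations, two measures in $\mathcal G(\eta)$ differ on such events by a factor of at most $e^{Cn^{d-1}}$. Thus
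$$
\sup_{\mu\in\mathcal G(\eta)}\mu^{\otimes k}(F_n)\le e^{2Cn^{d-1}}m[\eta]^{\otimes k}(F_n).
$$
The right side has summable expectations, so it tends to zero almost surely. With the ergodic theorem we obtain, almost surely,
$$
\limsup_{n\to\infty}\ \sup_{\mu\in\mathcal G(\eta)}\frac1{|B_n|}\Bigl|\sum_{x\in B_n}\mu^{\otimes k}(Y_x)\Bigr|\le C\epsilon+Cp_L .
$$
Let $L\to\infty$ and then $\epsilon\to0$. By the law of large numbers for $1_{\eta_x=a}$, the average of $(q^{x,a}(\eta)\mu(f_{x,a}))^k$ over $B_n$ tends to $1$, uniformly in $\mu$. The cases $k=1$ and $k=2$ together give (2.4). ♦

**Proof of Theorem 1:** Part (i) is Proposition 1. For (ii), assume visible coexistence.

If $K$ is translation invariant, then $G(K)$ is shift invariant and $q$ is shift covariant. By ergodicity, $\mathbb P(G(K))\in\{0,1\}$. Proposition 2 excludes the value $1$.

If $U\neq\emptyset$, then $R$ is shift invariant and $Q$ is shift covariant. If $\mathbb P(R)$ were $1$, Proposition 2 would apply to $K^*$, a contradiction. Hence $\mathbb P(R)=0$, and $G(K)\subset R$ is a null set for every $K$. ♦

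## III. Examples

### III.1: Random fields with Ising spins

Let the Hamiltonian be $-J\sum_e\sigma_e-h\sum_x\eta_x\sigma_x$ with $J,h>0$. Let the fields take both signs, as the proof in [K1] also requires.

Set the fields outside $V$ to their largest value. The resulting configuration lies in $U$, by uniqueness in a non-zero homogeneous field. Its Gibbs measure lies stochastically between $\mu^+[\eta]$ and $\mu_V^+[\eta]$, so it tends to $\mu^+[\eta]$ as $V\uparrow\mathbb Z^d$. The smallest value gives $\mu^-[\eta]$ in the same way.

For $a\ne\eta_x$, the observable $f_{x,a}$ is a non-constant affine function of $\sigma_x$. So $\eta\in R$ forces $\mu^+[\eta](\sigma_x)=\mu^-[\eta](\sigma_x)$ for all $x$, which means $\eta\in U$. Hence $G(K)=U$ for every $K$. This is Theorem 1 of [K1].

### III.2: Models without monotonicity

Write $E(V)$ for the set of bonds with both ends in $V$.

**Spin glasses.** Let the couplings be i.i.d. with finitely many real values, at least two. Suppose one value has modulus less than $J_c$, as in the three-valued model of [K1]. Then $U\ne\emptyset$. Changing one coupling gives a conjugate observable that is affine and non-constant in $\sigma_e$. Therefore *every* joint measure is a.s. non-Gibbs as soon as, with positive probability, there are two Gibbs measures with
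$$
\limsup_{n\to\infty}\frac1{|B_n|}\sum_{e\in E(B_n)}|\mu(\sigma_e)-\mu'(\sigma_e)|>0 .
$$
We do not decide whether such incongruent states exist.

**Random field Potts models.** Take the Hamiltonian $-J\sum_{\langle x,y\rangle}1_{\sigma_x=\sigma_y}-h\sum_x1_{\sigma_x=\eta_x}$, with $h\neq0$ and $\eta_x$ uniform on the $s$ colors. For $a\ne\eta_x$,
$$
\mu(f_{x,a})=1+(e^h-1)\mu(\sigma_x=a)+(e^{-h}-1)\mu(\sigma_x=\eta_x).
$$
These numbers determine the law of $\sigma_x$.

Suppose there is long range order, in the sense that $\inf_xK(\sigma_x=1)>1/s$ for some joint measure. Comparing $K$ with its images under permutations of the colors shows that (1.4) fails. So every translation invariant joint measure is a.s. non-Gibbs. For Gaussian fields in $d\geq3$, long range order is proved in [DZ]; for our discrete fields it is a hypothesis.

### III.3: The free state of a random ferromagnet

Let $a_+$ and $a_-$ be the values of $\eta_x$ that make the couplings largest and smallest. Write $\sigma_A=\prod_{x\in A}\sigma_x$, and let $\partial_-V$ be the set of sites of $V$ with a neighbor outside $V$.

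We use the following standard facts. The states $\mu^\pm$ and $\mu^0$ commute with shifts and tilts. Since $\mu^\pm$ are extremal, a Gibbs measure $\mu\ll\mu^++\mu^-$ is a mixture [Ge, Theorem 7.7]. By Griffiths' inequalities, free and plus correlations increase with the couplings. Free correlations increase with the volume, and plus correlations decrease. Lebowitz' inequality [L], averaged over boundary conditions, states that every $\mu\in\mathcal G(\eta)$ satisfies
$$
\mu^+(\sigma_A)-\mu(\sigma_A)\ge\bigl|\mu^+(\sigma_A\sigma_{A'})\mu(\sigma_{A'})-\mu^+(\sigma_{A'})\mu(\sigma_A\sigma_{A'})\bigr|.\tag{3.1}
$$

Let $E_x$ be the set of bonds whose couplings differ in $\eta^{x,a_-}$ and $\eta^{x,a_+}$. Let $\mathcal A_x$ be the linear span of all products of the $\sigma_e$, $e\in E_x$. It contains every $f_{x,a}$ and $1/f_{x,a}$.

**Lemma 2:** *Let $\mu\in\mathcal G(\eta)$.*

*(i) If $\mu$ and $\mu^+$ agree on $f_{x,a_+}$ and $f_{x,a_-}$, they agree on $\mathcal A_x$.*

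*(ii) Suppose the bonds with $J_e>0$ form at most one infinite component. Then the following are equivalent:*

- *(α) $\mu$ is a mixture;*
- *(β) $\mu(f_{x,a})=\mu^+(f_{x,a})$ for all $x,a$;*
- *(γ) $\mu(\sigma_e)=\mu^+(\sigma_e)$ whenever $J_e>0$.*

The hypothesis of (ii) holds almost surely, by uniqueness of the infinite cluster in Bernoulli percolation [BuK].

**Proof:** (i) Tilt both measures to $\eta^{x,a_-}$. The tilted measures agree on
$$
f_{x,a_+}/f_{x,a_-}=\prod_{e\in E_x}(\cosh t+\sigma_e\sinh t),\qquad t=J_+-J_->0 .
$$
All coefficients in the expansion are positive, and by (3.1) the plus state maximizes each monomial. So the tilted measures agree on each monomial, hence on $\mathcal A_x$. Tilting back with $1/f_{x,a_-}\in\mathcal A_x$ proves (i).

(ii) The $f_{x,a}$ are even in $\sigma$, so (α) implies (β). Every bond with $J_e>0$ lies in some $E_x$, so (β) implies (γ) by (i).

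Assume (γ); we argue as in [L]. Let $A'$ be a subset of the infinite component of even cardinality. Then $\sigma_{A'}$ is a product of variables $\sigma_e$ with $J_e>0$, and $\mu^+(\sigma_{A'})>0$. Induction on the number of factors, using (3.1) with $A=e$, gives $\mu(\sigma_{A'})=\mu^+(\sigma_{A'})$. The finite components are independent of the rest and have the same symmetric law in every Gibbs measure. So $\mu$ and its spin flip add up to $\mu^++\mu^-$, which gives (α). ♦

**Proposition 3:** *In every random ferromagnet, $\mu^0[\eta]=\frac12(\mu^+[\eta]+\mu^-[\eta])$ almost surely.*

**Proof:** Put $\delta_e=\mu^+(\sigma_e)-\mu^0(\sigma_e)\ge0$. By Lemma 2 and spin flip symmetry, it suffices to show that $\mathbb E(J_e\delta_e)=0$ for every bond. Fix a cube $B$ and a much larger cube $\Lambda=B_N$, and put $T=\sum_{e\in E(B)}J_e\sigma_e$. The symbol $\#$ stands for $0$ or $+$.

*Step 1: The energy is self-averaging.* We claim that
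$$
\mathbb E\operatorname{Var}_{\mu^\#}(T)=o(|B|^2)\qquad\text{as }B\uparrow\mathbb Z^d.\tag{3.2}
$$
By stationarity and dominated convergence, it is enough that $J_{e'}\operatorname{Cov}_{\mu^\#}(\sigma_e,\sigma_{e'})\to0$ as $e'\to\infty$, for fixed $e$ and $\eta$. For $\mu^+$ this follows from extremality.

For $\mu^0$, put $t=\tanh J_{e'}$. Deleting the bond $e'$ lowers $\mu^0(\sigma_e)$ by $t\operatorname{Cov}_{\mu^0}(\sigma_e,\sigma_{e'})/(1-t\mu^0(\sigma_{e'}))$. If $e\in E(V)$ and $e'\notin E(V)$, Griffiths' inequalities therefore give
$$
0\le t\operatorname{Cov}_{\mu^0}(\sigma_e,\sigma_{e'})\le\mu^0(\sigma_e)-\mu^0_V(\sigma_e).
$$
The right side vanishes as $V\uparrow\mathbb Z^d$, and (3.2) follows.

*Step 2: Few bridges separate two given sites.* A current assigns a non-negative integer to each bond. Free currents $\mathbf n^0$ live on $E(\Lambda)$, and plus currents $\mathbf n^+$ on the bonds meeting $\Lambda$. The weight of a current is $w(\mathbf n)=\prod_eJ_e^{\mathbf n_e}/\mathbf n_e!$. Its sources $\partial\mathbf n$ are the sites of $\Lambda$ of odd degree. Expanding the Boltzmann factors gives
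$$
\frac{\sum_{\partial\mathbf n^\#=A}w(\mathbf n^\#)\prod_ez_e^{\mathbf n_e^\#}}{\sum_{\partial\mathbf n^\#=\emptyset}w(\mathbf n^\#)}=\mu^\#_\Lambda\Bigl(\sigma_A\,e^{\sum_e(z_e-1)J_e\sigma_e}\Bigr).\tag{3.3}
$$

Under $M_N$, let $\mathbf n^0$ and $\mathbf n^+$ be independent and sourceless, with probabilities proportional to their weights. For $x\ne y$, define $M_N^{xy}$ in the same way, with both source sets equal to $\{x,y\}$. Put $\mathbf n=\mathbf n^0+\mathbf n^+$, and regard its restriction to $E(\Lambda)$ as a multigraph. Connections and bridges refer to this multigraph.

Let $W$ be the set of bridges in $E(B)$. Let $W_{xy}\subset W$ consist of those that separate $x$ from $y$, with $W_{xy}=\emptyset$ unless $x\leftrightarrow y$. Put
$$
X=\sum_{e\in E(B)}(\mathbf n^+_e-\mathbf n^0_e).
$$

We use the switching argument of [GHS] in its subgraph form (compare [HK]). We have $w(\mathbf n^0)w(\mathbf n^+)=w(\mathbf n)\prod_e\binom{\mathbf n_e}{\mathbf n_e^0}$. So, given $\mathbf n$, the current $\mathbf n^0$ counts the edges of a uniformly chosen subgraph with the prescribed sources. If $x\leftrightarrow y$, symmetric difference with a path matches the subgraphs with sources $\{x,y\}$ with the sourceless ones. Otherwise there are none. Hence
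$$
M_N(x\leftrightarrow y)=\mu^0_\Lambda(\sigma_x\sigma_y)\,\mu^+_\Lambda(\sigma_x\sigma_y).\tag{3.4}
$$
If this vanishes, the bound (3.6) below is trivial. Otherwise the law of $\mathbf n$ under $M_N^{xy}$ is its law under $M_N(\,\cdot\mid x\leftrightarrow y)$.

An edge on a cycle belongs to the random subgraph with probability $\frac12$. By parity, a bridge belongs to it exactly when it separates the two sources, and never in the sourceless case. Therefore
$$
M_N(X\mid\mathbf n)=|W|,\qquad M_N^{xy}(X\mid\mathbf n)=|W|-2|W_{xy}|.\tag{3.5}
$$
Subtracting and averaging over $\{x\leftrightarrow y\}$ gives
$$
2M_N(|W_{xy}|)=\operatorname{Cov}_{M_N}(X,1_{x\leftrightarrow y})+M_N(x\leftrightarrow y)\bigl(M_N(X)-M_N^{xy}(X)\bigr).
$$

Let $s_\#^2=\operatorname{Var}_{\mu^\#_\Lambda}(T)$, and differentiate (3.3). Without sources, $\sum_{e\in E(B)}\mathbf n_e^\#$ has mean $\mu_\Lambda^\#(T)$ and variance $s_\#^2+\mu^\#_\Lambda(T)$. The sources $\{x,y\}$ change its mean by $\operatorname{Cov}_{\mu_\Lambda^\#}(T,\sigma_x\sigma_y)/\mu^\#_\Lambda(\sigma_x\sigma_y)$. By (3.4) these denominators cancel, and Cauchy–Schwarz yields
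$$
M_N(|W_{xy}|)\le s_0+s_++C|B|^{1/2}\qquad\text{for all }x,y\in B.\tag{3.6}
$$

*Step 3: At most two clusters leave $B$.* By (3.3), $M_N$ converges locally as $N\to\infty$, and the limit is shift covariant in $\eta$. Call $e$ open if $\mathbf n_e>0$. The disorder average $\bar M$ of the limit is a translation invariant bond percolation.

We need a form of insertion tolerance. Setting $\eta=a_+$ on $B$ does not decrease any weight, and multiplies the normalizations by a bounded factor. After this, add $2$ to $\mathbf n^0_e$ on each $e\in E(B)$ where it vanishes. This map preserves sources, changes weights by bounded factors, and is at most $2^{|E(B)|}$-to-one. Consequently, for some $c_B>0$,
$$
\bar M(F\cap\{\text{all of }E(B)\text{ is open}\})\ge c_B\,\bar M(F)
$$
for every local event $F$ depending on bonds outside $E(B)$. The inequality extends to all events depending on those bonds.

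By the Burton–Keane counting argument [BuK], a translation invariant percolation on $\mathbb Z^d$ almost surely has no cluster with three or more ends. Hence, $\bar M$-almost surely, at most two infinite clusters of the configuration outside $E(B)$ meet $B$.

Let $F_\ell$ be the event that at least three clusters of the configuration in $E(B_\ell)\setminus E(B)$ join $B$ to $\partial_-B_\ell$. These local events decrease to a $\bar M$-null set. Since $F_N\subset F_\ell$ for $N\geq\ell$,
$$
\lim_{N\to\infty}\mathbb E\,M_N(F_N)=0.\tag{3.7}
$$

*Step 4: The bridges lie in a row.* Delete $W$ from the multigraph and call the remaining components *pieces*. The pieces are the vertices of a forest with edge set $W$.

Consider a leaf of this forest. All its sites have even degree in $\mathbf n$, and exactly one unit of current leaves it within $E(\Lambda)$. So some current passes from it to $\Lambda^c$. The leaf therefore contains a path from $B$ to $\partial_-\Lambda$ that avoids $E(B)$.

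Outside $F_N$ there are thus at most two leaves, and $W$ is empty or forms a single path in the forest. Choose a site of $B$ in each piece along this path. This gives
$$
\sum_{x,y\in B}|W_{xy}|\ge\sum_{i,j=0}^{|W|}|i-j|\ge\tfrac13|W|^3\qquad\text{outside }F_N .
$$
Together with (3.6),
$$
\mathbb E\,M_N(|W|^3)\le3|B|^2\,\mathbb E\bigl(s_0+s_++C|B|^{1/2}\bigr)+(d|B|)^3\,\mathbb E\,M_N(F_N).
$$
On the other hand, (3.5) gives $M_N(|W|)=\mu_\Lambda^+(T)-\mu_\Lambda^0(T)$. Let $N\to\infty$, and use Jensen's inequality, (3.7) and (3.2). We get
$$
\Bigl(\sum_{e\in E(B)}\mathbb E(J_e\delta_e)\Bigr)^3=o(|B|^3).
$$
The summands are non-negative and depend only on the direction of $e$. Hence they vanish. ♦

### III.4: Plus states and interface states

Let $D$ be the set of $\eta$ with $\mu^0[\eta](f_{x,a})=\mu^+[\eta](f_{x,a})$ for all $x,a$. Proposition 3 gives $\mathbb P(D)=1$.

**Proof of Theorem 2:** (i) Let $K$ be interface-free. We show that
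$$
D\subset G(K).\tag{3.8}
$$
Let $A$ have even cardinality. For every finite $V\supset A$ and large $N$, the DLR equations give $\mu_N[\eta](\sigma_A)\le\mu_V^+[\eta](\sigma_A)$. So $\limsup_N\mu_N[\eta](\sigma_A)\le\mu^+[\eta](\sigma_A)$. Also $\mathbb E\mu_N(\sigma_A)\to K(\sigma_A)=\mathbb E\mu^+(\sigma_A)$, since $K$ is interface-free. It follows that $\mu_N(\sigma_A)\to\mu^+(\sigma_A)$ in $L^1(\mathbb P)$.

We may therefore replace $\mu_N[\,\cdot\,](f_{x,a})$ by $\mu^+[\,\cdot\,](f_{x,a})$ in (2.2). So $\eta$ is good whenever all the latter functions are continuous at $\eta$. If $\eta'$ agrees with $\eta$ on $V+B_1$, then
$$
\mu^0_V[\eta](\sigma_A)\le\mu^+[\eta'](\sigma_A)\le\mu_V^+[\eta](\sigma_A).
$$
For $\eta\in D$ and $\sigma_A\in\mathcal A_x$, the two bounds have the same limit, by Lemma 2(i). This proves (3.8), so $K$ is almost Gibbs.

In particular, the translation invariant measure $K^+=\mathbb P(d\eta)\mu^+[\eta](d\sigma)$ is almost Gibbs. By Theorem 1(ii) there is no visible coexistence. For any translation invariant $K$, the number $\mathbb E|m(f_{x,a})-\mu^+(f_{x,a})|$ does not depend on $x$, so it vanishes by (1.4). By Lemma 2, $K$ is interface-free.

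(ii) The homogeneous model has a unique Gibbs measure for couplings up to and including $J_c$ (see [ADS] and its references). So the constant configuration $a_-$ lies in $U$. By Griffiths' inequalities, for every $\eta$,
$$
\mu[\eta_V(a_-)_{V^c}]=\mu^0[\eta_V(a_-)_{V^c}]\to\mu^0[\eta],\qquad \mu^+[\eta_V(a_+)_{V^c}]\to\mu^+[\eta]\tag{3.9}
$$
as $V\uparrow\mathbb Z^d$.

Let $\eta\in R$. The first limit gives $Q_{x,a}(\eta)=\mu^0[\eta](f_{x,a})$. Now put $\eta'=\eta_V(a_+)_{V^c}$. The first limit, applied to $\eta'$, shows that $\mu^0[\eta'](f_{x,a})$ is a limit of values $\mu[\zeta](f_{x,a})$ with $\zeta\in U$ and $\zeta_V=\eta_V$.

For the homogeneous coupling $J_+$, the free and plus states agree on even functions [R]. Tilts preserve this, so $\mu^0[\eta'](f_{x,a})=\mu^+[\eta'](f_{x,a})$. The second limit in (3.9) now gives $Q_{x,a}(\eta)=\mu^+[\eta](f_{x,a})$.

Thus $R\subset D$. With (3.8) and Proposition 1, we get $G(K)=R=D$ for every interface-free $K$. This proves the statements about (1.5).

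Finally, let $K$ be any joint measure with $\mathbb P(G(K))>0$. By (2.3) and Proposition 1, for a.e. $\eta\in G(K)$,
$$
m[\eta](f_{x,a})=Q_{x,a}(\eta)=\mu^+[\eta](f_{x,a})\qquad\text{for all }x,a .
$$
By Lemma 2, $m[\eta]$ is a mixture with positive probability. For a.e. $\eta$ at which it is a mixture, Lemma 1(ii) gives
$$
m[\eta^{x,a}]\ll m[\eta]\ll\mu^+[\eta^{x,a}]+\mu^-[\eta^{x,a}],
$$
so $m[\eta^{x,a}]$ is a mixture as well. Up to null sets, this property is therefore invariant under finite modifications. By Kolmogorov's zero-one law, $K$ is interface-free. ♦

### III.5: When is every configuration good?

We use the random cluster representation [Gr], with $p_e=1-e^{-2J_e}$. Its free and wired measures are $\phi^0$ and $\phi^1$. We need three facts about a homogeneous coupling $J$.

**(F1)** If $J<J_c$, then $\phi^1_{B_n}(0\leftrightarrow\partial_-B_n)\le Ce^{-cn}$ ([ABF], [DT]).

**(F2)** If $J>J_c$, then $\inf_n\min_{z,z'\in B_n}\phi^0_{B_n}(z\leftrightarrow z')>0$. For $d\ge3$ this follows from slab percolation [B1]. For $d=2$ it is a standard consequence of (F1) and duality.

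**(F3)** Let $J>J_c$ and $d\ge3$. There are $\alpha\in(0,1)$ and cubes $\Lambda\uparrow\mathbb Z^d$ with the following property. Let $\Gamma$ be the set of sites of $\partial_-\Lambda$ joined to infinity by open bonds outside $E(\Lambda)$. Under $\phi^0$, the set $\Gamma$ stochastically dominates a Bernoulli($\alpha$) subset of $\partial_-\Lambda$.

Fact (F3) is [B2, Proposition 3.1], which states the domination for boundary patches of a fixed size. Dividing the density by that size gives it for sites.

**Proof of Theorem 3:**

*The case $J_+\le J_c$.* By Griffiths' inequalities, $\mu^+[\eta](\sigma_x)=0$ for all $\eta$ and $x$. So every $\eta$ lies in $U$ and is good.

*The case $J_-<J_c<J_+$.* Let $O=[L,\infty)^d$ and $x=(L,\dots,L)$. Put $\eta=a_+$ on $O\cup(-O)$ and $\eta=a_-$ elsewhere. By (F2), applied to cubes in the two orthants,
$$
\mu^+(\sigma_x\sigma_{-x})\ge\mu^+(\sigma_x)\mu^+(\sigma_{-x})\ge c_0>0,
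$$
with $c_0$ independent of $L$.

A path from $x$ to $-x$ visits a site $z$ with $\sum_iz_i=0$. Such a site has distance at least $L+|z|_\infty/d$ from both orthants. By comparison of boundary conditions and (F1),
$$
\mu^0(\sigma_x\sigma_{-x})=\phi^0(x\leftrightarrow-x)\le C\sum_ze^{-c(L+|z|_\infty/d)}<c_0
$$
for large $L$. So $\mu^0[\eta]$ is not a mixture.

Now set $\eta=a_+$ along a path joining the orthants. This is a finite modification, so the free state is still not a mixture. The bonds with $J_e>0$ now form one infinite component. By Lemma 2 the new configuration satisfies (1.5), so it is bad for every joint measure.

In the two remaining cases we show that $\mu^0[\eta](\sigma_e)=\mu^+[\eta](\sigma_e)$ for *every* $\eta$ and $e$. By Lemma 2 every $\eta$ then lies in $D$, and (3.8) finishes the proof.

*The case $d=2$, $J_-\ge J_c$.* The dual of $\phi^0[\eta]$ is a wired measure with couplings at most $J_c$. It has no infinite cluster, so it equals the corresponding free measure. Dualizing back gives $\phi^0[\eta]=\phi^1[\eta]$. The probabilities that $e$ is open are $\frac12p_e(1+\mu^0(\sigma_e))$ and $\frac12p_e(1+\mu^+(\sigma_e))$, so the claim follows.

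*The case $d\ge3$, $J_->J_c$.* We follow the method of [B2]. Take $\alpha$ and $\Lambda$ from (F3) for the coupling $J_-$. Let $\mu_{\Lambda,h}$ be the Ising measure on $E(\Lambda)$ with the couplings of $\eta$ and a field $h$ on $\partial_-\Lambda$.

For a bond configuration $\omega$ outside $E(\Lambda)$, consider the random cluster measure on $E(\Lambda)$ with the couplings of $\eta$ and the wiring induced by $\omega$. Let $\psi(\omega)$ be its probability that the ends of $e$ are connected, possibly through the wiring. The function $\psi$ is increasing and lower semicontinuous. Therefore
$$
\mu^0[\eta](\sigma_e)=\lim_{N\to\infty}\phi^0_{B_N}[\eta](\psi)\ge\phi^0_{J_-}(\psi).
$$

Under $\phi^0_{J_-}$, the infinite cluster outside $E(\Lambda)$ is unique, by [BuK] and finite energy. So all of $\Gamma$ is wired together. In the representation of $\mu_{\Lambda,h}$, the sites attached to the ghost vertex are dominated by a Bernoulli($1-e^{-2h}$) set. Choosing $h_0>0$ with $1-e^{-2h_0}=\alpha$, we get from (F3)
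$$
\mu^0[\eta](\sigma_e)\ge\mu_{\Lambda,h_0}(\sigma_e).\tag{3.10}
$$

It remains to see that $\mu_{\Lambda,h_0}\to\mu^+[\eta]$. For homogeneous couplings this is due to Lebowitz and to [MMP]. The following Lee–Yang argument needs no homogeneity.

Put $g_\Lambda(h)=\mu_{\Lambda,h}(\sigma_x)$. By the theorems of Lee–Yang and Hurwitz, the partition function has no zero in $\operatorname{Re}h>0$, even after a real field $h'\ge0$ is added at $x$. So $g_\Lambda$ is analytic there, and $\cosh h'+g_\Lambda\sinh h'\ne0$. Thus $g_\Lambda$ omits $(-\infty,-1)$, and by Montel's theorem the $g_\Lambda$ form a normal family.

For real $h\ge dJ_+$,
$$
\mu^+_\Lambda[\eta](\sigma_x)\le g_\Lambda(h)\le\mu^+_{\Lambda\setminus\partial_-\Lambda}[\eta](\sigma_x).
$$
By Vitali's theorem, $g_\Lambda(h)\to\mu^+[\eta](\sigma_x)$ for all $h>0$. Every limit point of $\mu_{\Lambda,h_0}$ is thus a Gibbs measure with the magnetizations of $\mu^+[\eta]$. It is stochastically dominated by $\mu^+[\eta]$, so it equals $\mu^+[\eta]$.

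Now (3.10) gives $\mu^0[\eta](\sigma_e)\ge\mu^+[\eta](\sigma_e)$, and the reverse inequality always holds. ♦
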